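# Risky Stochastic Knapsack: Semi-Adaptivity Gaps via a Single Potential Function

Claude

*Autonomous unpublished manuscript*

## Abstract

In risky Stochastic Knapsack, items have fixed values and independent random sizes, and an overflow wipes out everything collected. Barak and Talgam-Cohen (2026) approximate the optimal adaptive policy within a factor of $8.47$ with no adaptive queries, $8.26$ with one query, and $2e+1+O(\sqrt\varepsilon)\approx 6.44$ with $\tilde O(1/\varepsilon)$ queries.

We derive all three bounds from one short, self-contained argument. It shows that a non-adaptive greedy policy, computable in $O(n\log n)$ time, already achieves a factor below $5.8$. The new ingredient is a potential function which proves that no policy earns more than $1+1/e$ times the standard LP value. This constant is optimal, and it confirms their conjectured bound of $1.5$. We also give short proofs of their $1+\ln 2$ gap for a single query and of their lower bounds for the risky problem.

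## 1 Introduction

**Adaptivity.** An adaptive knapsack policy sees how much room is left before it makes its next move. A non-adaptive policy fixes all its moves in advance. The *adaptivity gap* of Dean, Goemans and Vondrák [DGV08] is the worst-case ratio between the best expected values of the two kinds of policy. We study it for Risky-SK, the variant of Stochastic Knapsack in which a policy that overflows earns nothing.

**Semi-adaptivity.** Barak and Talgam-Cohen [BT26] consider policies that may look at the knapsack only $k$ times. Their *$k$-$n$ gap* compares such policies with fully adaptive ones, and their *$0$-$k$ gap* compares them with non-adaptive ones. Their main approximation theorem bounds the $k$-$n$ gap of Risky-SK by $2e+1+O(\sqrt\varepsilon)$ for $k=\tilde O(1/\varepsilon)$.

Their proof splits the items into small and large ones. Small items are packed in adaptively sized blocks, analyzed by an induction on the conditional remaining capacity and a multivariate optimization. Large items are handled by truncating an optimal decision tree with a Chernoff bound.

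**Charging the optimum for its risk.** The LP bound on the optimum used in that proof is inherited from the non-risky problem. The algorithm therefore pays for overflow, while its benchmark does not. Once the benchmark pays too, the split, the blocks, the truncation and the queries are all unnecessary.

### 1.1 Our Results

Let $\phi=(1+\sqrt5)/2$.

**Theorem 1 (Main theorem).** *For Risky-SK, a non-adaptive policy computable in $O(n\log n)$ time approximates the optimal adaptive policy within a factor of*
$$\left(1+\tfrac1e\right)\phi^3<5.8 .$$
*Consequently, the $k$-$n$ gap is less than $5.8$ for every $k\ge0$.*

Since $5.8<2e+1$, this implies the first three bounds of [BT26] in Table 1.

| Quantity | Bound Type | [BT26] | This Paper | Where to Find |
|---|---|---|---|---|
| $0$-$n$ gap | Upper | $8.47$ | $5.8$ | Sec. 4 |
| $1$-$n$ gap | Upper | $8.26$ | $5.8$ | Sec. 4 |
| $k$-$n$ gap, $k=\tilde O(1/\varepsilon)$ | Upper | $6.44+O(\sqrt\varepsilon)$ | $5.8$ | Sec. 4 |
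| $0$-$1$ gap | Exact | $1+\ln2$ | Same, for arbitrary distributions | Sec. 5 |
| $0$-$n$ gap | Lower | $2$ | Same | Sec. 6 |
| $1$-$n$ gap | Lower | $1.18$ | Same | Sec. 6 |

*Table 1: Gaps for Risky-SK. We do not treat the extensions in [BT26] to the non-risky variant.*

**Organization.** Section 2 fixes notation and Section 3 explains the idea. Section 4 contains the entire proof of Theorem 1. Sections 5 and 6 are independent of it and cover the remaining rows of the table. Appendix A shows that our LP bound is tight.

### 1.2 Related Work

**Risky Stochastic Knapsack.** Before [BT26], the known guarantees were $9.5$ [DGV08] and $11.66$ [LV14] for non-adaptive policies, and $8+\varepsilon$ for adaptive ones [FLX18].

**Sources of our techniques.** Effective values, mean truncated sizes and the LP relaxation come from [DGV08]. So does the plan of comparing the best single item with a set scored by Markov's inequality. The fact that a greedy prefix or a single item recovers a $\phi^{-3}$ fraction of the LP value is due to [BT26]. Our algorithm is a minor variant of theirs, and we reprove that fact without their three-parameter min-max problem.

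Bounding a dynamic program by a potential that does not increase in expectation is standard; see [BHT16] for bounds of this kind for the non-risky knapsack. To our knowledge, Lemma 2 and its potential are new. The instances in Sections 5 and 6 are those of [BT26], with explicit parameters.

## 2 Preliminaries

**Problem Setup.** Item $i\in[n]$ has a value $v_i\ge0$ and a random size $S_i\ge0$. The sizes are independent, and the capacity is $1$. A policy inserts distinct items one at a time, until it chooses to stop or their total size exceeds $1$ (an *overflow*). Its *kept set* $K$ is the set of inserted items if there is no overflow, and is empty otherwise.

For any item quantity $a_i$ we write $a(B)=\sum_{i\in B}a_i$. A policy earns $\mathbb E[v(K)]$. In particular, inserting a fixed set $B$ earns
$$\mathrm{val}(B):=v(B)\Pr(S(B)\le1).$$

**Adaptivity and semi-adaptivity gaps.** A *query* reveals the total size inserted so far. Let $A_k$ be the optimal expected value with at most $k$ queries, and put $\mathrm{ALG}=A_0$ and $\mathrm{ADAPT}=A_n$. Randomized policies are mixtures of deterministic ones, so we consider only the latter. The $k$-$n$ gap is the supremum of $\mathrm{ADAPT}/A_k$ over all instances, and the $0$-$k$ gap is the supremum of $A_k/\mathrm{ALG}$.

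### 2.1 Auxiliary Definitions

For each item, define
$$q_i=\Pr(S_i\le1),\qquad w_i=q_iv_i,\qquad \mu_i=\mathbb E[\min(S_i,1)].$$
Here $w_i$ is the *effective value* and $\mu_i$ is the *mean truncated size*. Running times assume that these numbers are given.

An item with $w_i=0$ is worthless or never fits. We delete all such items and assume that some item remains. We can then define the *surrogate value*
$$u_i=\mu_i/q_i .$$
This is the value that would make the item's effective value equal to $\mu_i$.

## 3 Technical Overview

Any policy yields a fractional knapsack solution $x_i=\Pr(i\in K)/q_i$. The effective value of this solution is $\mathbb E[v(K)]$, and its mean truncated size is $\mathbb E[u(K)]$. So we only need to know how much surrogate value a policy can keep. Greedy rounding does the rest.

The following strategy suggests the answer. Starting with the whole capacity free, insert tiny Bernoulli items until one of them has size $1$. This collects an exponentially distributed amount $Z$ of surrogate value, with mean $1$. If the total is below $1$, gamble it on a very valuable item that almost always overflows, which is worth about $1$ in expectation.

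From an initial surrogate value $y$, this strategy earns $\mathbb E\max(1,y+Z)$. With no capacity free, only the gamble is available, and it earns $\max(1,y)$. Our potential interpolates linearly between these two quantities.

## 4 Power of No Adaptive Choices: $k$-$n$ Gap Upper Bounds

Throughout this section, $c=1+1/e$.

### 4.1 An Upper Bound for Adaptive Policies

**Lemma 2.** *Every policy satisfies $\mathbb E[u(K)]\le c$.*

*Proof.* Before an overflow, let $y$ be the surrogate value collected so far and let $r\in[0,1]$ be the remaining capacity. Define the potential
$$
\Psi(y,r)=\begin{cases}1+re^{y-1}&\text{if } y<1,\\ y+r&\text{if } y\ge1.\end{cases}
$$
After an overflow the potential is $0$. For $y<1$ we have $1+re^{y-1}\ge1+ry\ge y+r$. Hence, for all $y$,
$$\Psi(y,r)\ge\max(1,\,y+r).\tag{1}$$
The potential starts at $\Psi(0,1)=c$, and by (1) its final value is at least $u(K)$. There are at most $n$ insertions, so it suffices to show that none increases the potential in expectation.

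Condition on a history leading to $(y,r)$. The next item has parameters $q,\mu,u$, and its size $S$ is independent of this history. Let $\Psi'$ be the potential after inserting it, and put
$$p=\Pr(S\le r)\le q,\qquad R=\max(r-S,0).$$

*Case 1: $y+u\ge1$.* The quantity $\min(S,1)+R$ equals $r$ if the item fits, and is at most $1$ otherwise. Using $pu\le\mu$, then this observation, and then (1), we get
$$
\mathbb E\Psi'=p(y+u)+\mathbb ER\;\le\; py+\mu+\mathbb ER\;\le\; p(y+r)+(1-p)\;\le\;\Psi(y,r).
$$

*Case 2: $y+u<1$.* Here $0\le u-\mu=u(1-q)\le1-p$. The exponential function is $1$-Lipschitz on $(-\infty,0]$, so $e^{y+u-1}\le(1-p)+e^{y+\mu-1}$. Also $R\le r(1-\min(S,1))$, so $\mathbb ER\le r(1-\mu)\le re^{-\mu}\le1$. Therefore
$$
\mathbb E\Psi'=p+e^{y+u-1}\,\mathbb ER\;\le\; p+(1-p)+e^{y+\mu-1}\cdot re^{-\mu}\;=\;\Psi(y,r).\qquad\blacksquare
$$

### 4.2 A Non-Adaptive Policy

> **Algorithm 1 (Best Prefix or Item).**
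> 1. Sort the items so that $\mu_1/w_1\le\dots\le\mu_n/w_n$.
> 2. Give each single item $i$ the score $w_i$, and each prefix $P=\{1,\dots,j\}$ the score $w(P)(1-\mu(P))$.
> 3. Insert a candidate with the highest score.

With running sums, the algorithm takes $O(n\log n)$ time.

*Proof of Theorem 1.* Every candidate earns at least its score. For a single item, $\mathrm{val}(\{i\})=w_i$. For a prefix, $v(P)\ge w(P)$, and Markov's inequality gives
$$\Pr(S(P)>1)\le\Pr\Big(\sum_{i\in P}\min(S_i,1)\ge1\Big)\le\mu(P).$$
Fix any policy with positive expected value, and scale the values so that it earns exactly $c$. It suffices to find a candidate with score at least $\phi^{-3}$.

**Step 1: Choose the candidate.** Let $a=\phi^{-2}$ and $b=\phi^{-1}$, so that
$$a+b=1,\qquad b-a=ab=\phi^{-3}.$$
If some $w_i\ge b-a$, we are done, so suppose not. Put $x_i=\Pr(i\in K)/q_i$. A kept item has size at most $1$, so $x_i\in[0,1]$. By the scaling and Lemma 2,
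$$\sum_i x_iw_i=\mathbb E[v(K)]=c,\qquad \sum_i x_i\mu_i=\mathbb E[u(K)]\le c.\tag{2}$$
The effective values of the prefixes thus climb from $0$ to $w([n])\ge c>b$, in steps shorter than $b-a$. Hence some prefix $P=\{1,\dots,j\}$ has $t:=w(P)\in[a,b]$.

**Step 2: Bound its size.** Let $z_i=tx_i/c\in[0,1]$. By (2), $\sum_i z_iw_i=t$ and $\sum_i z_i\mu_i\le t$. With $\lambda=\mu_j/w_j$, the sorting makes every term of the following sum nonpositive:
$$
0\;\ge\;\sum_i\big(\mathbf 1[i\le j]-z_i\big)(\mu_i-\lambda w_i)\;=\;\mu(P)-\sum_i z_i\mu_i\;\ge\;\mu(P)-t.
$$
So the score of $P$ is at least $t(1-t)\ge ab=\phi^{-3}$.

The statement about the $k$-$n$ gap follows because $A_k\ge A_0$. $\blacksquare$

### 4.3 Implied Improvement on the LP Bound

The LP value of [DGV08] is
$$\Phi(1)=\max\Big\{\sum_i x_iw_i\;:\;\sum_i x_i\mu_i\le1,\ x\in[0,1]^n\Big\}.$$
The analysis in [BT26, Sec. 4] uses $\mathrm{ADAPT}\le2\Phi(1)$, and conjectures that $2$ can be replaced by $1.5$ for Risky-SK.

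**Corollary 3.** *For Risky-SK, $\mathrm{ADAPT}\le(1+1/e)\,\Phi(1)$, and this constant is optimal.*

*Proof.* By (2), the vector $x/c$ is feasible, and its objective value is a $1/c$ fraction of the policy's value. Optimality is proved in Appendix A. $\blacksquare$

## 5 Power of a Single Adaptive Choice: $0$-$1$ Gap

The next theorem is proved in [BT26, Sec. 6] for finitely supported sizes, through a series of instance transformations. We use a tail bound instead. The calculation is the familiar one for equal-revenue distributions in pricing.

**Theorem 4.** *The $0$-$1$ gap of Risky-SK is exactly $1+\ln2$.*

*Proof.* **Upper bound.** Scale the values so that $\mathrm{ALG}=1$. A policy with one query inserts a set $B$ and observes $X=S(B)$. If $X=s\le1$, it then inserts a possibly empty set $C_s$ disjoint from $B$. It earns $\mathbb Ef(X)$, where
$$f(s)=\big(v(B)+v(C_s)\big)\Pr\big(S(C_s)\le1-s\big)\quad\text{for }s\le1,$$
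and $f(s)=0$ for $s>1$.

Let $F(s)=\Pr(X\le s)$ and $q=F(1)$. We may assume $q>0$. For $s\le1$,
$$
f(s)\le \frac{\mathrm{val}(B)}q+\mathrm{val}(C_s)\le\frac1q+1,
\qquad
F(s)f(s)\le\mathrm{val}(B\cup C_s)\le1,
$$
where the second bound uses the independence of $S(B)$ and $S(C_s)$.

For $t>0$, the event $f(X)>t$ therefore implies both $X\le1$ and $F(X)\le1/t$. Every real random variable satisfies $\Pr(F(X)\le z)\le z$ for $z\ge0$, so this event has probability at most $\min(q,1/t)$. Hence
$$
\mathbb Ef(X)\le\int_0^{1+1/q}\min(q,1/t)\,dt=1+\ln(1+q)\le1+\ln2 .
$$

**Lower bound.** Item $0$ has value $1$ and size $J/(5m)$, where $J$ is uniform on $\{1,\dots,2m\}$. For $j=m,\dots,2m$, item $j$ has value $2m/j-1\le1$ and deterministic size $1-j/(5m)>1/2$.

No two deterministic items fit together, and $\mathrm{val}(\{0,j\})=\frac{2m}j\cdot\frac j{2m}=1$. Thus $\mathrm{ALG}=1$. The policy that inserts item $0$, makes a query, and then inserts item $\max(J,m)$ never overflows. It earns
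$$\mathbb E\,\frac{2m}{\max(J,m)}=1+\sum_{j=m+1}^{2m}\frac1j,$$
which tends to $1+\ln2$ as $m\to\infty$. $\blacksquare$

## 6 Limitations of Few Adaptive Choices: $0$-$n$ and $1$-$n$ Gap Lower Bounds

**Theorem 5** ([BT26, Sec. 7]). *For Risky-SK, the $0$-$n$ gap is at least $2$ and the $1$-$n$ gap is at least $2/(1+\ln2)$.*

*Proof.* Fix $\delta\in(0,1/2)$ and put $\delta_j=2^{j-n}\delta$. Item $j\in[n]$ has value $1$. Its size is either $\delta_j$ ("small") or $1-\delta_j$ ("large"), each with probability $1/2$.

Insert the items in order and stop after the first large one. Since $\sum_{i<j}\delta_i<\delta_j$, this policy never overflows. It earns $\sum_{j=1}^n2^{1-j}=2-2^{1-n}$.

A large item never fits together with an item of higher index. So a fixed set of $\ell$ items fits only if its first $\ell-1$ items are small, and it earns at most $\ell\,2^{1-\ell}\le1$. Thus $A_0\le1$, and Theorem 4 gives $A_1\le1+\ln2$. Now let $n\to\infty$. $\blacksquare$

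## 7 Conclusion and Future Directions

The adaptivity gap of Risky-SK lies between $2$ and $5.8$. The factor $1+1/e$ in our upper bound cannot be improved on its own. Further progress therefore needs a different benchmark, better rounding, or a proof that the two losses cannot be simultaneously tight. It would also be interesting to extend the tail argument of Section 5 to two or more queries.

## Appendix A: Tightness in Corollary 3

The lower bound $1+1/e$ is stated in [BT26] on the basis of Bernoulli items alone. The calculation there does not discount the runs that overflow, so we give a separate argument that adds one of their *terminal* items.

Fix an integer $N\ge2$. Take $M\ge N$ Bernoulli items of value $1/N$, each of size $1$ with probability $1/N$ and size $0$ otherwise. Add a terminal item of value $N-1$, of size $0$ with probability $1/N$ and size $2$ otherwise. Every item has $w_i=\mu_i$, so $\Phi(1)=1$.

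Insert Bernoulli items until one has size $1$, stopping if they run out. Suppose this takes $T$ insertions. If $T\ge N$, stop. Otherwise, insert the terminal item and then stop. Conditional on $T$, this policy earns at least $(1-1/N)\max(1,T/N)$.

As $M\to\infty$, the variable $T$ becomes geometric with mean $N$. By monotone convergence and memorylessness,
$$
\liminf_{M\to\infty}\mathrm{ADAPT}\;\ge\;\Big(1-\frac1N\Big)\,\mathbb E\max\Big(1,\frac TN\Big)=\Big(1-\frac1N\Big)\Big(1+\Big(1-\frac1N\Big)^N\Big).
$$
The right-hand side tends to $1+1/e$ as $N\to\infty$. $\blacksquare$

## References

[BHT16] D. Blado, W. Hu and A. Toriello. Semi-infinite relaxations for the dynamic knapsack problem with stochastic item sizes. *SIAM Journal on Optimization*, 2016.

[BT26] Z. Barak and I. Talgam-Cohen. Stochastic Knapsack: Semi-Adaptivity Gaps and Improved Approximation. arXiv:2602.24042, 2026.

[DGV08] B. C. Dean, M. X. Goemans and J. Vondrák. Approximating the stochastic knapsack problem: The benefit of adaptivity. *Mathematics of Operations Research* 33(4):945–964, 2008.

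[FLX18] H. Fu, J. Li and P. Xu. A PTAS for a class of stochastic dynamic programs. *ICALP*, 2018. arXiv:1805.07742.

[LV14] A. Levin and A. Vainer. Adaptivity in the stochastic blackjack knapsack problem. *Theoretical Computer Science*, 2014.
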